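\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\Mag}{\mathcal{M}ag}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fr}{\mathfrak r}
\newcommand{\sM}{\mathsf M}
\newcommand{\Sch}{\mathbf S}
\newcommand{\sol}{\cP\text{-}\mathrm{Sol}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gldim}{gl.dim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

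\title[Descent algebras and Lie algebra homology]{Non-associative Solomon's descent algebras and Lie algebra homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'erez-Izquierdo attached an analogue of Solomon's descent algebra to every cocommutative connected Hopf operad and every set of identities. Under a splitting hypothesis, he identified it with a universal enveloping algebra. We remove this hypothesis and describe the internal product in terms of a single Lie algebra of derivations, whose homology gives all the extension groups between simple modules. For the free non-associative algebra we compute these groups explicitly, and we show that the component of degree $n$ has global dimension $\lfloor n/3\rfloor$, except for $n=8$, where it is $3$. For the descent algebra of the symmetric group we obtain explicit defining relations. They have length two or three, as Bishop and Pfeiffer conjectured.
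\end{abstract}

\maketitle

\section{Introduction}

The descent algebra of a finite Coxeter group was discovered by Solomon \cite{So}. In type~$A$ and characteristic zero, its representations are closely tied to free Lie algebras. Garsia and Reutenauer \cite{GR} found its primitive idempotents and Cartan invariants. Its quiver is described in \cite{BL,Sc,Sa}, and the representation type is now known in every characteristic \cite{EL1,EL2}. Much less is known beyond the first extension groups. Bishop and Pfeiffer \cite{BP} realized the algebra as a quotient of an algebra of forests. They conjectured a presentation whose relations all have length two or three, and checked it by computer in small degrees.

The descent algebras of type $A$ are also the homogeneous components of the Hopf algebra of noncommutative symmetric functions \cite{NCSF}, and descent algebras in the sense of Patras \cite{Pa}. P\'erez-Izquierdo \cite{PI} extended this picture to any cocommutative connected Hopf operad $\cP$ and any set of identities $\Omega$. His main result is a chain of isomorphisms
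\begin{equation}\label{eq:chain}
\Sigma^{\cP_\Omega(E)}\cong \cP_\Omega(E)\cong \sol_\Omega\cong U(\Prim\cP_{\partial\Omega}(C'))
\end{equation}
between a convolution algebra, an algebra of symmetric functions, an analogue of Solomon's algebra and the enveloping algebra of a relatively free algebra of primitive elements. The last isomorphism is obtained under Loday's hypothesis (H2epi). The chain endows each homogeneous component $A(n)$ of $A=\cP_\Omega(E)$ with an associative internal product, but it does not give the structure of the resulting algebra.

Our purpose is to remove the hypothesis and to supply that structure. Condition (H2epi) turns out to hold whenever $\cP(2)\neq0$, that is, in every case but a trivial one. The algebra $A$ is then relatively free on primitive elements $x_1,x_2,\dots$, where $x_k$ has degree $k$. Let $\fn$ be the Lie algebra spanned by the derivations that send one $x_k$ to a primitive element of degree $k$ in $x_1,\dots,x_{k-1}$ and kill the other generators. Our main result, Theorem~\ref{thm:main}, presents $A(n)$ as a truncation of the enveloping algebra of $\fn$. It also states that the simple modules $\K_\lambda$, indexed by the partitions of $n$, satisfy
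\[
\Ext^d_{A(n)}(\K_\lambda,\K_\mu)\cong\bigl(H_d(\fn)_{\mu-\lambda}\bigr)^*\qquad(d\geq0).
\]
Here partitions are subtracted as multisets. Thus one Lie algebra determines the quivers, the relations and the higher extensions of all the $A(n)$.

We work out two cases. For the associative operad we find a presentation of $\fn$, and hence of the descent algebra of every $\bS_n$. This proves the assertion of Bishop and Pfeiffer on the lengths of the relations. For the absolutely free non-associative algebra, which is the main example of \cite{PI}, we compute the whole homology of $\fn$ and deduce that
\[
\gldim A(n)=\lfloor n/3\rfloor\quad(n\neq8),\qquad \gldim A(8)=3.
\]

Section~2 fixes the notation. Section~3 removes (H2epi) (Corollary~\ref{cor:H2epi}) and determines the radical and the Cartan invariants (Proposition~\ref{prop:idempotents}). Section~4 proves the main theorem. Section~5 applies it to the classical descent algebra (Theorem~\ref{thm:presentation} and Corollary~\ref{cor:BP}), and Section~6 to the free non-associative algebra (Theorems~\ref{thm:Ext} and~\ref{thm:gldim}). The appendix gives the quivers of the latter in low degrees.

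\section{Notation relative to operads and partitions}

We keep the setting of \cite{PI}:
\begin{itemize}
\item $\K$ is a field of characteristic zero;
\item all coalgebras are coassociative, cocommutative and counital;
\item $\cP$ is an operad in coalgebras which is connected, meaning that $\cP(0)=\K1_0$ and $\cP(1)=\K1_1$.
\end{itemize}
A nonzero coalgebra contains an element of counit $1$. By composing such elements with each other and with $1_0$, we see that the spaces $\cP(r)$ with $r\geq2$ are either all zero or all nonzero.

Let $F=\cP\circ E'$ be the free $\cP$-algebra on elements $e_n$ of degree $n\geq1$. It is a Hopf $\cP$-algebra with $\Delta(e_n)=\sum_i e_i\otimes e_{n-i}$, where $e_0=1_0$. We put
\[
A:=\cP_\Omega(E)=F/\tilde\Omega(E).
\]
Here $\tilde\Omega$ is an operadic ideal of operations built from $\cP$, $\Delta$ and $\epsilon$, and $\tilde\Omega(E)$ is the graded ideal and coideal spanned by their values on the $e_n$ \cite[Section~3]{PI}. Since $\tilde\Omega$ is an operadic ideal, $\tilde\Omega(E)$ contains their values on arbitrary elements of $F$. It is therefore stable under every endomorphism of the Hopf $\cP$-algebra $F$, graded or not.

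If $\cP(2)=0$ or $A=\K$, then $\dim A(n)\leq1$ for all $n$. \emph{We exclude these two trivial cases from now on.}

The descent algebra $\Sigma^A$ is the convolution $\cP$-algebra generated by the projections of $A$ onto the $A(n)$. By \cite[Theorem~4.4]{PI}, sending $e_n$ to the $n$-th projection defines an isomorphism $\varphi\colon A\to\Sigma^A$, and $\varphi(f)(e_n)=f$ for $f\in A(n)$. The internal product corresponds to the composition of maps, so that
\[
f\circ g=\varphi(f)(g)\qquad(f,g\in A(n)),
\]
and its unit is $e_n$. By \cite[Corollary~4.17]{PI}, $(A(n),\circ)\cong(\sol_\Omega(n),\bullet)$. Modules over $A(n)$ are right modules for this product.

Let $\Gamma$ be the free abelian group on the symbols $(1),(2),\dots$. Its elements are called \emph{multidegrees}, and the \emph{length} of a multidegree is the sum of its coefficients. A partition $\lambda$ with $m_k(\lambda)$ parts equal to $k$ is identified with $\sum_k m_k(\lambda)(k)$. We put $\lambda!=\prod_k m_k(\lambda)!$. Finally, $S(V)$ and $\Lambda V$ denote the symmetric and exterior algebras, and $S(V)$ is a Hopf algebra with $V$ primitive.

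\section{The primitive elements of $\cP_\Omega(E)$}

\subsection{A symmetrization map}
For operads that receive a Hopf morphism from the associative operad, structure theorems of Cartier--Milnor--Moore type are proved in \cite{LP}. The classical filtration argument shows that the following statement needs no associativity.

\begin{proposition}\label{prop:sym}
Let $y$ be a free primitive generator. There is a group-like series $\exp(y)=\sum_{r\geq0}p_r(y,\dots,y)/r!$, where $p_r\in\cP(r)$ is $\bS_r$-invariant, $p_0=1_0$ and $p_1=1_1$. For any such series and any graded connected Hopf $\cP$-algebra $B$, the natural map
\[
\sigma\colon S(\Prim B)\longrightarrow B,\qquad u_1\cdots u_r\longmapsto p_r(u_1,\dots,u_r),
\]
is an isomorphism of coalgebras.
\end{proposition}

\begin{proof}
Let $\bar\Delta^r\colon B\to(\ker\epsilon)^{\otimes r}$ be the iterated coproduct followed by the projection. The spaces $B^{[r]}=\ker\bar\Delta^{r+1}$ form an exhaustive filtration, and $\bar\Delta^r$ embeds $B^{[r]}/B^{[r-1]}$ in the symmetric tensors of $(\Prim B)^{\otimes r}$. For $p\in\cP(r)$, connectedness gives $p(1_0,\dots,1_1,\dots,1_0)=\epsilon(p)1_1$. Hence, for primitive $u_1,\dots,u_r$, the element $p(u_1,\dots,u_r)$ lies in $B^{[r]}$ and
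\[
\bar\Delta^r p(u_1,\dots,u_r)=\epsilon(p)\sum_{\tau\in\bS_r}u_{\tau(1)}\otimes\dots\otimes u_{\tau(r)}.
\]
Since we can take $\epsilon(p)=1$, the embedding is onto. The same is true for $S(\Prim B)$. So a coalgebra map between $B$ and $S(\Prim B)$, in either direction, is bijective as soon as it is the identity on $\Prim B$.

By the cofreeness of $S(\Prim B)$, a graded projection $B\to\Prim B$ lifts to such a map $B\to S(\Prim B)$. For $B=\cP\circ\K y$, the preimage of $\sum_r y^r/r!$ is a series as required.

Given any such series, specialize $y$ to a primitive element $u$ of an arbitrary $B$. This shows that $\sigma$ commutes with $\Delta$ on the powers $u^r$. These span $S(\Prim B)$, so $\sigma$ is a coalgebra map, and hence an isomorphism.
\end{proof}

Condition (H2epi) of \cite{Lo} requires the coalgebra map $\cP\circ V\to S(V)$ that lifts the projection onto $V$ to be surjective, with a natural coalgebra splitting.

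\begin{corollary}\label{cor:H2epi}
Condition {\rm(H2epi)} holds for every $\cP$ with $\cP(2)\neq0$. Consequently, the isomorphisms \eqref{eq:chain} of \cite[Corollary~5.1]{PI} hold for all these operads.
\end{corollary}

\begin{proof}
Restrict $\sigma$ to $S(V)$. The composite $S(V)\to\cP\circ V\to S(V)$ is a coalgebra map lifting the projection onto $V$, so it is the identity.
\end{proof}

If $\cP(2)=0$, the map $\cP\circ V\to S(V)$ is not surjective, so this range of operads is the largest possible.

\subsection{Primitive generators and idempotents}
Fix a series $\exp$. Put $L=\Prim A$ and $L_k=L\cap A(k)$, and identify $A$ with $S(L)$ by means of $\sigma$. The series $\sum_n e_n$ is group-like, so
\[
\sum_{n\geq0}e_n=\exp(x_1+x_2+\cdots)\qquad\text{for unique }x_k\in L_k.
\]

\begin{lemma}\label{lem:free}
For every sequence $y=(y_k)$ in $L$ there is a unique endomorphism $\phi_y$ of the Hopf $\cP$-algebra $A$ with $\phi_y(x_k)=y_k$. The $x_k$ are nonzero, and $A$ is $\Gamma$-graded with $x_k$ in multidegree $(k)$.
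\end{lemma}

\begin{proof}
Define $x_k\in F$ in the same way. Then $e_k-x_k$ lies in the subalgebra generated by $x_1,\dots,x_{k-1}$, which by induction is the one generated by $e_1,\dots,e_{k-1}$. So the $x_k$ generate $F$ freely. By the naturality of $\sigma$, the map $\Prim F\to L$ is onto. Lifts of the $y_k$ therefore define a Hopf endomorphism of $F$, and it descends to $A$.

The endomorphisms $x_k\mapsto t_kx_k$, with $t_k\in\K$, show that $\tilde\Omega(E)$ is $\Gamma$-graded. If some $x_k$ were zero, applying the $\phi_y$ would give $L=0$, and so $A=\K$.
\end{proof}

Thus $L_k=\K x_k\oplus N_k$, where $N_k$ is the sum of the components whose multidegree has length at least $2$. The elements of $N_k$ involve only $x_1,\dots,x_{k-1}$. For $\lambda\vdash n$ define, inside $S(L)$,
\[
P_\lambda:=\bigotimes_k S^{m_k(\lambda)}(L_k),\qquad
\varepsilon_\lambda:=\frac1{\lambda!}\prod_k x_k^{m_k(\lambda)}\in P_\lambda .
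\]
Then $A(n)=\bigoplus_{\lambda\vdash n}P_\lambda$ and $e_n=\sum_{\lambda\vdash n}\varepsilon_\lambda$. In the associative case the next result is the decomposition of Garsia and Reutenauer \cite{GR}.

\begin{proposition}\label{prop:idempotents}
The $\varepsilon_\lambda$, $\lambda\vdash n$, form a complete set of primitive orthogonal idempotents of $A(n)$, and $\varepsilon_\lambda\circ A(n)\circ\varepsilon_\mu=(P_\lambda)_\mu$. The radical is $\bigoplus_{\lambda\neq\mu}(P_\lambda)_\mu$, and the simple modules are the one-dimensional quotients $\K_\lambda$ of the $P_\lambda$.
\end{proposition}

\begin{proof}
Let $y_k\in L_k$ for all $k$. Then $\phi_y$ is graded, so it commutes with $\Sigma^A$. Hence, for $f\in A(n)$,
\begin{equation}\label{eq:subst}
f\circ\phi_y(e_n)=\phi_y(f),\qquad\text{where}\quad
\phi_y(e_n)=\sum_{\lambda\vdash n}\frac1{\lambda!}\prod_k y_k^{m_k(\lambda)} .
\end{equation}
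Taking $y_k=t_kx_k$ shows that $f\circ\varepsilon_\mu$ is the component of $f$ of multidegree $\mu$. The elements $\phi_y(e_n)$ span $A(n)$, so taking $f=\varepsilon_\lambda$ shows that $\varepsilon_\lambda\circ g$ is the component of $g$ in $P_\lambda$.

Now $(P_\lambda)_\mu=0$ unless $\mu$ refines $\lambda$, and $(P_\lambda)_\lambda=\K\varepsilon_\lambda$. So $\bigoplus_{\lambda\neq\mu}(P_\lambda)_\mu$ is a nilpotent ideal with quotient $\prod_\lambda\K$.
\end{proof}

\section{Relations with a Lie algebra of derivations}

For $u\in N_k$, let $D_u$ be the coefficient of $t$ in the endomorphism of $A$ that sends $x_k$ to $x_k+tu$ and fixes the other generators. It is a derivation of the $\cP$-algebra $A$, it preserves every $L_j$, and it commutes with $\Sigma^A$. By the naturality of $\sigma$, it is also a derivation of the commutative algebra $S(L)$. Evaluation on the generators gives
\[
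[D_u,D_v]=D_{D_uv}\qquad(u\in N_k,\ v\in N_l,\ k\leq l),
\]
which vanishes if $k=l$. Hence
\[
\fn:=\bigoplus_k\fn^k,\qquad \fn^k:=\{D_u\mid u\in N_k\}\cong N_k,
\]
is a Lie algebra. The subspace $\fn^{>k}$ is an ideal of $\fn$, and $\fn^k$ is an abelian ideal of the subalgebra $\fn^{\leq k}$. If $u\in N_k$ has multidegree $\tau$, then $D_u$ has multidegree $\tau-(k)$, whose length is positive.

\begin{definition}
The algebra $U_n(\fn)$ is obtained from $U(\fn)$ by adjoining orthogonal idempotents $\iota_\lambda$, $\lambda\vdash n$, with sum $1$, subject to
\[
D\iota_\lambda=\iota_{\lambda+\gamma}D\iota_\lambda\qquad(D\in\fn_\gamma).
\]
Here $\iota_\nu=0$ if $\nu\in\Gamma$ is not a partition.
\end{definition}

Let $\sM$ be the category of $\Gamma$-graded $\fn$-modules. The left $U_n(\fn)$-modules form the full subcategory $\sM_n$ of those modules whose multidegrees are partitions of $n$. It contains $P_\lambda$ for $\lambda\vdash n$.

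\begin{theorem}\label{thm:main}
For all $\cP$ and $\Omega$ as in Section~2 and all $n\geq1$:
\begin{enumerate}
\item There are isomorphisms of associative algebras
\[
(\Sigma^{A}(n),\circ)\cong(A(n),\circ)\cong(\sol_\Omega(n),\bullet)\cong U_n(\fn)^{\mathrm{op}},
\]
under which $z\in U_n(\fn)$ corresponds to $ze_n\in A(n)$.
\item For all $A(n)$-modules $V,W$ and all $d\geq 0$, we have $\Ext^d_{A(n)}(V,W)\cong\Ext^d_{\sM}(V,W)$. In particular,
\[
\Ext^d_{A(n)}(\K_\lambda,\K_\mu)\cong\bigl(H_d(\fn)_{\mu-\lambda}\bigr)^* .
\]
\end{enumerate}
\end{theorem}

A product of elements of $\fn$ may lead from one partition to another through multidegrees that are not partitions. So the second statement is not a formal consequence of the first. Both rest on the following vanishing result.

\begin{lemma}\label{lem:vanishing}
Let $\lambda$ and $\mu$ be partitions. Then $H_d(\fn;P_\lambda)_\mu=0$, unless $d=0$ and $\mu=\lambda$. In that case it is $\K\varepsilon_\lambda$.
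\end{lemma}

\begin{proof}
Let $k$ be an upper bound for the parts of $\lambda$. Consider a monomial chain of $\Lambda\fn\otimes P_\lambda$, and let $l$ be maximal such that it has a factor in $\fn^l$. If $l>k$, its multidegree has a negative coefficient on $(l)$. So we may replace $\fn$ by $\fn^{\leq k}$. We use induction on $k$, the case $k=0$ being clear.

Write $\lambda=\lambda'+m(k)$, where the parts of $\lambda'$ are smaller than $k$. Then $P_\lambda=S^m(L_k)\otimes P_{\lambda'}$, and $\fn^k$ acts trivially on $P_{\lambda'}$. Put $j=m_k(\mu)\geq0$. The part of the complex $\Lambda\fn^k\otimes S^m(L_k)$ whose multidegree has coefficient $j$ on $(k)$ is
\[
\bigoplus_{i\geq0}\Lambda^iN_k\otimes S^{m-j-i}(N_k)\,x_k^{j+i}.
\]
On the $i$-th term, the differential is $\pm(j+i)$ times the Koszul differential, and $j+i\neq0$ for $i\geq1$. This complex is therefore acyclic if $j\neq m$, and it is $\K x_k^m$ if $j=m$.

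Apply the Hochschild--Serre spectral sequence to the ideal $\fn^k$ of $\fn^{\leq k}$. The quotient $\fn^{\leq k-1}$ kills $x_k$, and its multidegrees do not involve $(k)$. So $H_d(\fn^{\leq k};P_\lambda)_\mu$ vanishes if $j\neq m$, and equals $H_d(\fn^{\leq k-1};P_{\lambda'})_{\mu-m(k)}$ if $j=m$. The induction hypothesis applies to the latter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $W\in\sM$ is concentrated in one multidegree $\mu$, then $\fn$ acts trivially on it, and
\begin{equation}\label{eq:Ext}
\Ext^d_{\sM}(V,W)\cong\Hom_\K(H_d(\fn;V)_\mu,W).
\end{equation}
Since $\fn$ raises lengths, every $W\in\sM_n$ has a finite filtration with quotients of this kind, for partitions $\mu$. By Lemma~\ref{lem:vanishing}, for $\lambda\vdash n$,
\begin{equation}\label{eq:acyclic}
\Ext^d_{\sM}(P_\lambda,W)=0\qquad(d>0,\ W\in\sM_n).
\end{equation}
Evaluation at $\varepsilon_\lambda$ is thus a map $\Hom_{\sM}(P_\lambda,W)\to W_\lambda$ between exact functors on $\sM_n$. By the lemma, it is bijective when $W$ is concentrated in one multidegree, so it is always bijective.

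Summing over $\lambda$, we find that evaluation at $e_n$ is a bijection $\Hom_{\sM}(A(n),W)\to W$. This says that $A(n)$ is a free $U_n(\fn)$-module with basis $e_n$. The action of $U_n(\fn)$ commutes with $\Sigma^A$, so
\[
(ze_n)\circ(z'e_n)=z'\bigl((ze_n)\circ e_n\bigr)=z'ze_n .
\]
Together with the isomorphisms recalled in Section~2, this proves (1).

By \eqref{eq:acyclic}, a projective resolution of $V$ in $\sM_n$ consists of objects that are acyclic for $\Hom_{\sM}(-,W)$. Hence it computes the extension groups in $\sM$ as well. The last formula is \eqref{eq:Ext} for $V=\K_\lambda$ and $W=\K_\mu$.
\end{proof}

\begin{corollary}\label{cor:transfer}
\begin{enumerate}
\item The groups $\Ext^d(\K_\lambda,\K_\mu)$ do not change when the same parts are adjoined to $\lambda$ and to $\mu$.
\item Let $\fn=\langle X\mid R\rangle$ be a homogeneous presentation. Let $Q_n$ be the quiver on the partitions of $n$ with an arrow $\lambda\to\mu$ for each element of $X$ of multidegree $\mu-\lambda$. Then $A(n)^{\mathrm{op}}$ is the path algebra of $Q_n$ modulo the relations $r\iota_\lambda$, for $r\in R$ and $\lambda\vdash n$.
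\end{enumerate}
\end{corollary}

Here $r\iota_\lambda$ is obtained by expanding the commutators in $r$, reading each word from right to left as a path starting at $\lambda$, and discarding the words that leave the quiver.

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}(2). For the second, observe that $U_n$ of the free Lie algebra on $X$ is the path algebra of $Q_n$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} is analogous to the comparison between extensions over Borel--Schur algebras and over Borel subgroups, due to Woodcock \cite{Wo}; see also \cite{SY}. By \eqref{eq:subst}, the role of the triangular matrices is played by the graded endomorphisms $\phi_y$.
\end{remark}

\section{Example: the descent algebra of the symmetric group}

In this section $\cP$ is the associative operad and $\Omega=\{0\}$. Then $L$ is the free Lie algebra on the $x_k$, and $A(n)^{\mathrm{op}}$ is the descent algebra of $\bS_n$ \cite{NCSF}.

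In brackets and wedges we abbreviate $x_a$ to $a$ and call it a \emph{letter}. The bracket $[u_1,\dots,u_r]=[[u_1,\dots,u_{r-1}],u_r]$ is left-normed. The \emph{inner degrees} of a Lie monomial are the degrees of its proper sub-brackets other than letters. If $g$ is a monomial with a distinguished letter, $g(w)$ is the result of replacing that letter by $w$.

Recall that a Lie monomial is a linear combination of left-normed brackets in the same letters, all starting with any prescribed one of them. We call a left-normed bracket of letters \emph{normal} if it starts with its largest letter. The inner degrees of a normal bracket are increasing and exceed all its letters.

For $a\neq b$ put $\xi_{ab}=D_{[a,b]}=-\xi_{ba}$. For a nonzero normal bracket we have $D_{[p,b,c,\dots]}=[\xi_{pb},D_{[p+b,c,\dots]}]$, so the $\xi_{ab}$ generate $\fn$. This recovers the known quiver, in which an arrow splits a part into two different parts. We write
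\[
\langle a,b,c\rangle:=[\xi_{ab},\xi_{a+b,c}],\qquad
\langle a,b,c,d\rangle:=[\langle a,b,c\rangle,\xi_{a+b+c,d}].
\]
Whenever all the generators involved are defined, these elements equal $D_{[a,b,c]}$ and $D_{[a,b,c,d]}$.

\begin{theorem}\label{thm:presentation}
The Lie algebra $\fn$ is generated by the elements $\xi_{ab}=-\xi_{ba}$, $a\neq b$, with the following defining relations, taken whenever their terms are defined.
\begin{itemize}
\item[(B1)] If $a+b\notin\{c,d\}$ and $c+d\notin\{a,b\}$, then $[\xi_{ab},\xi_{cd}]=0$.
\item[(B2)] If $b<a$ and $h<c+d\in\{a,a+b\}$, then $[\xi_{ab},\langle c,d,h\rangle]=0$.
\item[(J1)] If $a,b,c$ are distinct and none is the sum of the other two, then
\[\langle a,b,c\rangle+\langle b,c,a\rangle+\langle c,a,b\rangle=0.\]
\item[(J2)] If $d<c=a+b$, then
\[\langle a,c,b,d\rangle-\langle b,c,a,d\rangle-\langle a,b,d,c\rangle+[\xi_{cd},[\xi_{ab},\xi_{c+d,c}]]=0.\]
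\item[(J3)] If $a+b=c+d$, then
\[\langle a,b,c,d\rangle-\langle a,b,d,c\rangle+\langle c,d,a,b\rangle-\langle c,d,b,a\rangle=0.\]
\end{itemize}
\end{theorem}

The proof requires two lemmas, one for each kind of relation.

\begin{lemma}\label{lem:two}
Let $m\leq m'$, and let $\mu$ be a partition with no part equal to $m$ or $m'$. Consider the quotient of $N_m\otimes N_{m'}$ by the span of the elements
\begin{enumerate}
\item[(i)] $D_w(u\otimes v)$, where $w\in N_k$ and $k\neq m,m'$;
\item[(ii)] $u\otimes D_wv-w\otimes D_uv$, where $u,w\in N_m$, $v\in N_{m'}$ and $m<m'$.
\end{enumerate}
In multidegree $\mu$, it is spanned by the tensors whose factors, in some order, are either $[a,b]$ and $[c,d]$, or $[a,b]$ and $[c,d,h]$ with $b<a$ and $h<c+d\in\{a,a+b\}$.
\end{lemma}

\begin{proof}
Write $u\mid v$ for the class of a tensor of multidegree $\mu$ whose factors are the monomials $u$ and $v$. If $m<m'$, their order is determined by their degrees. If $m=m'$, the argument applies to either order. The relations give three rules.
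\begin{itemize}
\item[(a)] $u\mid v=0$ if one factor has an inner degree that is neither a part of $\mu$ nor the degree of the other factor.
\item[(b)] $f(w)\mid g(x_k)=-f(x_k)\mid g(w)$ if $k$ is a part of $\mu$, $w\in N_k$, and $x_k$ occurs exactly once in each of $f(x_k)$ and $g(x_k)$.
\item[(c)] $u\mid g(w)=w\mid g(u)$ if $u,w\in N_m$ and $m<m'$.
\end{itemize}

Let $M$ be the largest part of $\mu$. Expand a factor containing $x_M$ in normal brackets. Their inner degrees are distinct and exceed $M$. By (a), only the brackets $[M,a]$, and the brackets $[M,a,a']$ with $M+a$ equal to the degree of the other factor, can contribute. Rule (c) reduces the second case to the first. So the quotient is spanned by the classes
\begin{equation}\label{eq:reduced}
[M,a]\mid v,\qquad a<M,\quad v\text{ normal}.
\end{equation}
The inner degrees of $v$ exceed its letters. By (a), we may assume that they lie in $\{a,M,M+a\}$.

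Suppose that $a$ is one of them. It is then the first one, so $v=g([p,b])$ with $p+b=a$. By (b),
\[
[M,a]\mid v=-\,[M,p,b]\mid g(x_a)+[M,b,p]\mid g(x_a).
\]
By (a) and (c), each term $[M,i,j]\mid g(x_a)$ is either zero or equal to $[M,i]\mid[g(x_a),j]$. The latter has the form \eqref{eq:reduced} with $i$ in place of $a$, and the inner degrees of its second factor exceed $a>i$. We may therefore assume in \eqref{eq:reduced} that the inner degrees of $v$ lie in $\{M,M+a\}$.

If both occur, then $v=[w,a,d]$ with $w\in N_M$ and $d<M$. The class $[M,a]\mid v$ equals $-[w,a]\mid[M,a,d]$ by (b), and $[w,a]\mid[M,a,d]$ by (c), so it is zero. In the remaining cases $v$ has at most one inner degree, and we obtain the stated tensors.
\end{proof}

Fix $n$ and put $m=n/2$, with $L_m=0$ if $n$ is odd. Let $(C_\bullet,\partial)$ be the component of degree $n$ of the Chevalley--Eilenberg complex $\Lambda L$. Thus $\partial(u\wedge v)=[u,v]$, and
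\[
\partial(u\wedge v\wedge w)=[u,v]\wedge w+[v,w]\wedge u+[w,u]\wedge v .
\]
This is a complex of $\fn$-modules. Moreover $C_2=C_2'\oplus\Lambda^2L_m$, where $C_2'\cong\bigoplus P_{(i,j)}$, summed over $i>j\geq1$ with $i+j=n$.

\begin{lemma}\label{lem:one}
The $\fn$-module $R=C_2'\cap\ker\partial$ is generated by the elements
\[
\partial(a\wedge b\wedge c),\qquad \partial([a,b]\wedge c\wedge d),\qquad
\partial([a,b]\wedge c\wedge d+[c,d]\wedge a\wedge b)
\]
of degree $n$ whose indices are as in {\rm(J1)}, {\rm(J2)} and {\rm(J3)}, respectively.
\end{lemma}

\begin{proof}
These elements lie in $R$; let $R'$ be the submodule they generate. Since $\fn$ raises lengths, a module $V\in\sM_n$ is generated by any subset that spans $V/\fn V$. We shall also use the equality $H_2(L)=0$, and the formula
\begin{equation}\label{eq:Leibniz}
\partial(w\wedge\eta)=-w\wedge\partial\eta+(\text{wedges with a factor }[w,\cdot\,]),\qquad\eta\in\Lambda^3L.
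\end{equation}
Let $F_{\geq k}$ and $F_{>k}$ be spanned by the wedges in $C_3$ with a factor of degree $\geq k$ and $>k$, respectively. For integers $k\geq m$, the two facts just mentioned show that
\[
\theta_k\colon L_k\otimes N_{n-k}\longrightarrow\partial F_{\geq k}/\partial F_{>k},\qquad
w\otimes[u,v]\longmapsto\partial(w\wedge u\wedge v),
\]
is a well-defined epimorphism of $\fn$-modules.

\emph{Step 1: $\partial F_{>m}\subseteq R'$.} For $k>m$, the source of $\theta_k$ is generated by the $x_k\otimes[i,j]$. Indeed, the $[i,j]$ generate $N_{n-k}$ over $\fn^{<n-k}$, which kills $x_k$, and $\fn^k$ then replaces $x_k$ by any element of $N_k$. The images $\partial(k\wedge i\wedge j)$ belong to the first family. Now use descending induction on $k$.

\emph{Step 2: $R\cap\partial F_{\geq m}\subseteq R'$.} We may assume that $n$ is even. Up to sign, the composite of $\theta_m$ with the projection to $\Lambda^2L_m$ is the wedge product $L_m\otimes N_m\to\Lambda^2L_m$, whose kernel is $S^2N_m$. Hence $\theta_m$ maps $S^2N_m$ onto $(R\cap\partial F_{\geq m})/\partial F_{>m}$.

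By Lemma~\ref{lem:two} with $m=m'$, the space $S^2N_m/\fn S^2N_m$ is spanned by the products $[a,b]\cdot[c,d]$, and the products $[a,b]\cdot[c,d,b]$ with $b<a=c+d$. A product of the second kind equals $\frac12\xi_{cd}([a,b]^2)$. So those of the first kind generate $S^2N_m$, and their images form the third family.

\emph{Step 3: $\partial C_3\subseteq R'+\partial F_{\geq m}$.} We work in the component of multidegree $\mu$ of $C_3/(\partial C_4+\fn C_3)$. Let $M$ be the largest part of $\mu$. A wedge containing a sub-bracket $[M,b]$ lies in $\xi_{Mb}C_3$, because $M+b$ is not a part of $\mu$. Thus a wedge vanishes if $x_M$ occurs in a factor with more than one letter. So the component is spanned by elements $M\wedge\omega$. By \eqref{eq:Leibniz} and $H_2(L)=0$, such an element depends only on $\partial\omega$.

Expanding $\partial\omega$ in normal brackets, we are left with the elements $M\wedge p\wedge d$, and the elements $M\wedge g([p,b])\wedge d$ with $[g([p,b]),d]=[p,b,\dots,d]$ normal. Here $g(w)=w$ is allowed. Now
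\[
\xi_{pb}\bigl(M\wedge g(x_{p+b})\wedge d\bigr)=M\wedge g([p,b])\wedge d+\delta_{M,p+b}\,[p,b]\wedge g(x_M)\wedge d .
\]
So an element of the second kind vanishes unless $M=p+b$ and $g(w)=w$.

It follows that $\partial C_3$ is generated by the second family together with all the $\partial(a\wedge b\wedge c)$. A nonzero element of the last form belongs to the first family or to $\partial F_{\geq m}$. This proves Step~3.

Since $R'\subseteq R\subseteq\partial C_3$, Steps 2 and 3 give $R=R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
Relations (B1) and (B2) have the form $[D_u,D_v]=0$ with $D_uv=D_vu=0$, and (J1)--(J3) follow from the Jacobi identity in $L$.

Let $\ff$ be the free Lie algebra on the $\xi_{ab}$, $a>b$, with its $\Gamma$-grading, and let $\fr=\ker(\ff\to\fn)$. It suffices to show that the relations span $\fr/[\ff,\fr]$. By Hopf's formula, this space is $H_2(\fn)$. Consider a chain $D_u\wedge D_v$. The larger of the degrees of $u$ and $v$ is not a letter of $u$ or $v$. So only two kinds of multidegree $\gamma$ occur.

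\emph{Case 1: $\gamma=\mu-(m)-(m')$, where $\mu$ is a partition with no part $m$ or $m'$.} Every $2$-chain of multidegree $\gamma$ is a cycle, and it is a combination of elements $D_u\wedge D_v$ with $u\in N_m$ and $v\in N_{m'}$. In multidegree $\mu$, the elements (i) and (ii) of Lemma~\ref{lem:two} give, up to sign, the boundaries of the chains $D_w\wedge D_u\wedge D_v$. So $H_2(\fn)_\gamma$ is spanned by the tensors listed in that lemma. Hopf's isomorphism takes them to relations (B1) and (B2).

\emph{Case 2: $\gamma=\mu-(n)$, where $\mu\vdash n$ has more than one part.} Consider a monomial of $\ff_\gamma$, and the largest value $k$ of $a+b$ among its generators $\xi_{ab}$. The coefficient of $(k)$ in $\gamma$ is minus the number of generators attaining this value. So $k=n$, and it is attained once.

Let $\ff'$ be generated by the $\xi_{ab}$ with $a+b<n$. We have shown that $\ff_\gamma$ lies in the $\ff'$-submodule $W$ generated by the $\xi_{ij}$ with $i>j$ and $i+j=n$. By Lazard elimination, $W$ is free over $U(\ff')$ on these elements. Shift its grading by $(n)$, so that $\ff_\gamma=W_\mu$, and consider the homomorphism of $\ff'$-modules
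\[
\rho\colon W\longrightarrow C_2',\qquad\xi_{ij}\longmapsto i\wedge j .
\]
The composite $\partial\rho$ is the natural map $W\to\fn^n\cong N_n$, so $\fr\cap W=\rho^{-1}(R)$.

By Theorem~\ref{thm:main}, $P_{(i,j)}$ is the quotient of a free $\fn$-module of rank one by the submodule generated by the components whose multidegrees are not partitions. Since $\fn^{\geq n}$ kills $P_{(i,j)}$, the same is true over $\fn^{<n}=\ff'/(\fr\cap\ff')$. Hence $\rho$ is onto, and its kernel is generated by $[\fr\cap\ff',W]$ and the $W_\nu$ with $\nu$ not a partition. These $W_\nu$ lie in $\fr$ and have $\nu\neq\mu$, so $(\ker\rho)_\mu\subseteq[\ff,\fr]$.

Therefore $(\fr/[\ff,\fr])_\gamma$ is a quotient of $(R/\fn R)_\mu$. Since $\rho$ maps (J1), (J2) and (J3) to the three families of Lemma~\ref{lem:one}, these relations span it.
\end{proof}

Corollary~\ref{cor:transfer} now gives:

\begin{corollary}\label{cor:BP}
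For every $n$, the descent algebra of $\bS_n$ is the path algebra of its quiver modulo the relations {\rm(B1)--(J3)}, read from every vertex. In particular, its ideal of relations is generated in lengths two and three.
\end{corollary}

\begin{remark}
The division into branch and Jacobi relations, and the use of forests and free Lie algebras to produce them, come from \cite{BP}. Conjecture~24 of that paper proposes a particular list of such relations, and asserts as a consequence that lengths two and three suffice. Corollary~\ref{cor:BP} proves this assertion. We do not compare the two lists term by term.
\end{remark}

\section{The absolutely free non-associative algebra}

Now let $\cP=\Mag$ and $\Omega=\{0\}$. Then $A$ is the free unital non-associative algebra on the $x_k$, and it is isomorphic to the algebra spanned by the descent sums of compermutations in \cite[Section~6]{PI}. The space $L$ is a free Sabinin algebra \cite{MPS}.

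\subsection{The structure of $L$}
We use the following form of the canonical coordinates of Akivis \cite{Ak}. The exponential and the Hausdorff series in the proof are those of \cite{DG,GH}. For a vector space $W$, put
\[
\cG(W):=\bigoplus_{r\geq2}\coker\Bigl(S^rW\longrightarrow\bigoplus_{0<i<r}S^iW\otimes S^{r-i}W\Bigr),
\]
where the map is $y^r\mapsto\sum_i y^i\otimes y^{r-i}$. The corresponding $\bS$-module $\cG$ has dimension $2^r-3$ in arity $r$, and the quadratic part of $\cG(W)$ is $\Lambda^2W$.

\begin{proposition}\label{prop:Sab}
The operad $\Prim\Mag$ is free on $\cG$.
\end{proposition}

\begin{proof}
In a graded unital algebra, given $g_1$, there is a unique series $g=1+g_1+g_2+\cdots$ with $g\cdot g=\sum_r2^rg_r$. This is because $2^r\neq2$ for $r\geq2$. Let $\exp(y)$ be this series for $g_1=y$. Uniqueness gives $\Delta\exp(y)=\exp(y)\otimes\exp(y)$, so we may use it in Proposition~\ref{prop:sym}. Write
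\[
\exp(y)\cdot\exp(z)=\exp\Bigl(y+z+\sum_{i,j\geq1}b_{ij}(y,z)\Bigr),
\]
with $b_{ij}$ primitive of bidegree $(i,j)$. Then $\sum_{i+j=r}b_{ij}(y,y)=0$, so the polarizations of the $b_{ij}$ define a map $\cG\to\Prim\Mag$.

Let $L'\subseteq\Prim(\Mag\circ V)$ be generated by $V$ under these operations. The displayed formula shows that $\sigma(S(L'))$ is a subalgebra containing $V$. Hence $L'=\Prim(\Mag\circ V)$, and the free operad on $\cG$ maps onto $\Prim\Mag$.

It remains to compare dimensions. The exponential generating series $u(t)$ of the free operad is determined by
\[
t=u-\sum_{r\geq2}(2^r-3)\frac{u^r}{r!}=(e^u-1)(2-e^u).
\]
The series $1+M(t)$ of $\Mag$ satisfies $t=M(1-M)$. By Proposition~\ref{prop:sym}, the series of $\Prim\Mag$ is $\log(1+M)$, which solves the same equation.
\end{proof}

\subsection{The extensions between simple modules}
For a partition $\alpha$, let $\alpha'$ be its conjugate, $S^\alpha$ the Specht module and $\Sch_\alpha$ the Schur functor. For $r\geq0$ put
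\[
\alpha^{[r]}:=(\alpha_1+1,\dots,\alpha_r+1,\alpha_{r+2},\alpha_{r+3},\dots),
\]
which is a partition of $|\alpha|+r-\alpha_{r+1}$.

The chessboard complex $M_{a,b}$ is the simplicial complex of partial matchings between a set of size $a$ and a set of size $b$. Friedman and Hanlon \cite{FH} (see also \cite{Wa}) proved that, as $\bS_a\times\bS_b$-modules,
\begin{equation}\label{eq:FH}
\tilde H_{a-r-1}(M_{a,b};\K)\cong\bigoplus_{\alpha\vdash b,\ \beta=\alpha^{[r]}\vdash a}S^{\beta'}\otimes S^{\alpha}.
\end{equation}
The summands are usually indexed by the partition obtained from $\alpha$ by deleting its row $r+1$. If $a=0$ or $b=0$, the formula says that $\tilde H_{-1}$ is the trivial module.

Let $V_1,V_2,\dots$ be auxiliary vector spaces of sufficiently large dimension, with $V_k$ placed in degree $k$. Let $G_k$ be the component of degree $k$ of $\cG(\bigoplus_jV_j)$. It is a representation of $\prod_jGL(V_j)$.

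\begin{theorem}\label{thm:Ext}
For $\lambda,\mu\vdash n$ and $d\geq0$, we have
\[
\dim\Ext^d_{A(n)}(\K_\lambda,\K_\mu)=\sum\Bigl[\,\bigotimes_k\Sch_{\beta^k}(G_k):\bigotimes_k\Sch_{\alpha^k}(V_k)\Bigr].
\]
The bracket denotes a multiplicity, and $\beta^k=(\alpha^k)^{[r_k]}$. The sum ranges over the finitely supported sequences of partitions $\alpha^k$ and integers $r_k\geq0$ such that
\[
\sum_kr_k=d,\qquad \alpha^k_{r_k+1}-r_k=m_k(\mu)-m_k(\lambda)\quad\text{for all }k.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we must compute $H_d(\fn)_{\mu-\lambda}$. By Proposition~\ref{prop:Sab}, $\fn$ is the space of rooted trees with at least one vertex, whose vertices are decorated by $\cG$ and whose leaves are labelled by positive integers. Every input and output of a vertex has a degree, namely the sum of the leaves above it. So $\Lambda^d\fn$ is the space of forests of $d$ such trees, oriented by an ordering of the roots. Up to a global sign, the differential is
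\[
D_1\wedge\dots\wedge D_d\longmapsto\sum_i(-1)^{i-1}D_i\triangleright(D_1\wedge\cdots\widehat{D_i}\cdots\wedge D_d),
\]
where $D_i\triangleright$ grafts the $i$-th tree, in all possible ways, onto one leaf of the same degree.

Grafting preserves the numbers $a_k$ of outputs and $b_k$ of inputs of degree $k$, counted over all vertices. The multidegree of the chain is $\sum_k(b_k-a_k)(k)$. Fix these numbers, and put $\mathfrak S=\prod_k\bS_{a_k}\times\bS_{b_k}$. Let $K$ be the $\mathfrak S$-module of collections of decorated corollas with $a_k$ numbered outputs and $b_k$ numbered inputs of degree $k$. By Schur--Weyl duality, the multiplicity of $\bigotimes_kS^{\beta^k}\otimes S^{\alpha^k}$ in $K$ is the bracket in the statement.

A forest is a collection of corollas together with, for each $k$, a partial matching between the outputs and the inputs of degree $k$. Every choice of matchings gives a forest, because the output of a corolla has larger degree than its inputs, so that no cycle can appear.

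List the matched outputs first and the roots after them. This identifies an orientation of the roots with an orientation of all the outputs, tensored with an orientation of the matched pairs. The sign $(-1)^{i-1}$ moves the $i$-th root to the end of the list of matched outputs. Hence the differential appends one matched pair in all possible ways, which is the simplicial coboundary. Our summand of $\Lambda\fn$ is therefore
\[
\Bigl(K\otimes\bigotimes_k\bigl(\mathrm{sgn}_{\bS_{a_k}}\otimes\tilde C^\bullet(M_{a_k,b_k})\bigr)\Bigr)_{\mathfrak S},
\]
where $\tilde C^{a_k-r_k-1}$ accounts for $r_k$ roots of degree $k$.

Taking coinvariants is exact, and the representations of $\mathfrak S$ are self-dual. The result follows from the K\"unneth formula and \eqref{eq:FH}.
\end{proof}

\begin{remark}
Complexes of graphs also compute the stable homology of Lie algebras of derivations of free algebras \cite{Do}. Here there is only one generator in each degree, so we are outside the stable range.
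\end{remark}

\subsection{The global dimension of $A(n)$}

\begin{theorem}\label{thm:gldim}
We have $\gldim A(n)=\lfloor n/3\rfloor$ for $n\neq8$, and $\gldim A(8)=3$.
\end{theorem}

\begin{proof}
We determine for which $d$ the sum in Theorem~\ref{thm:Ext} can have a nonzero term. Since $G_1=0$, such a term has $\beta^1=\emptyset$. This means that $r_1=0$ and that $\alpha^1$ has at most one row, so we may take $\dim V_1=1$. Then $G_2=\Lambda^2V_1=0$, so likewise $\beta^2=\emptyset$ and $r_2=0$, and we may take $\dim V_2=1$.

We have $G_k=\bigoplus_\tau G_\tau$, where $\tau\vdash k$ records the degrees of the inputs. Omitting powers of $V_1$, we have $G_{(k-1,1)}=V_{k-1}$ for $k\geq3$, and $G_{(k-2,1,1)}\supseteq V_{k-2}$ for $k\geq4$. Also $\dim G_3=2$.

\emph{The lower bound.} For $d=1,2$, take $r_3=d$ and $\alpha^3=\emptyset$. Since $\Lambda^dG_3\neq0$, we obtain a nonzero $\Ext^d$ with $n=3d$.

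For $d\geq4$, take $r_d=3$ and $\alpha^d=\emptyset$. For $3\leq k<d$, take $r_k=1$ and $\alpha^k=(1,1)$, so that $\beta^k=(2)$. Then
\[
\Lambda^3G_d\supseteq\Lambda^2V_{d-1}\otimes V_{d-2},\qquad S^2G_k\supseteq V_{k-1}\otimes V_{k-2}\quad(4\leq k<d),
\]
and $S^2G_3\neq0$. The tensor product of these spaces contains $\bigotimes_{3\leq k<d}\Lambda^2V_k$, times powers of $V_1$ and $V_2$. We obtain a nonzero $\Ext^d$ with $\lambda=(d,d,d)$.

Finally, take $r_4=2$, $\alpha^4=\emptyset$, $r_3=1$ and $\alpha^3=(1,1)$. Since $\Lambda^2G_4\supseteq\Lambda^2V_3$, we obtain a nonzero $\Ext^3$ with $\lambda=(4,4)$. The global dimension does not decrease with $n$, by Corollary~\ref{cor:transfer}(1), so the lower bound follows.

\emph{The upper bound.} Consider a nonzero term. We show that $n\geq3d$ or $(n,d)=(8,3)$. Removing common parts only lowers $n$, so we may assume that $\lambda$ and $\mu$ have none. Put $l_k=\alpha^k_{r_k+1}$ and $s_k=\min(r_k,l_k)$. Then $m_k(\lambda)=r_k-s_k$ and $m_k(\mu)=l_k-s_k$.

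Decompose each $\Sch_{\beta^k}(G_k)$ into products of Schur functors of the $G_\tau$, and choose summands whose product contains $\bigotimes_k\Sch_{\alpha^k}(V_k)$. This determines multisets $T_k$ of partitions $\tau\vdash k$, with $|T_k|=|\beta^k|$. The number of parts equal to $j$ in all the $T_k$ together is $|\alpha^j|$.

Call $\tau\in T_k$ \emph{standard} if $\tau=(k-1,1)$. The standard members contribute a factor $\Sch_{\kappa^k}(V_{k-1})$, where $|\kappa^k|$ is their number. By the Littlewood--Richardson rule,
\begin{equation}\label{eq:LR}
\kappa^k\subseteq\beta^k\qquad\text{and}\qquad\kappa^k\subseteq\alpha^{k-1}.
\end{equation}
Let $w(\tau)=\sum_i\min(\tau_i,2)$. For $k\geq3$ put
\[
y_k=\sum_{\tau\in T_k}(w(\tau)-3),\qquad t_k=|\alpha^k|-3s_k,\qquad z_k=\max(\alpha^k_1-1,0).
\]
Each term of $y_k$ is non-negative. For $k\geq4$, it vanishes only if $\tau$ is standard, so \eqref{eq:LR} gives
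\begin{equation}\label{eq:row}
\alpha_1^{k-1}\geq\beta^k_1-y_k\qquad(k\geq4).
\end{equation}
The rows $2,\dots,s_k+1$ of $\alpha^k$ have length at least $s_k$, so
\begin{equation}\label{eq:t}
t_k\geq\alpha_1^k+s_k^2-3s_k\geq\alpha_1^k-2 .
\end{equation}
We have $\mu=\lambda+\sum_k\sum_{\tau\in T_k}(\tau-(k))$ and $|\beta^k|=|\alpha^k|+r_k-l_k$. Therefore
\begin{align*}
n&\geq w(\mu)+\sum_{k\geq3}m_k(\mu)\\
&=\sum_{k\geq3}\bigl(2(r_k-s_k)+|\beta^k|+y_k+l_k-s_k\bigr)=3d+\sum_{k\geq3}(t_k+y_k).
\end{align*}
Setting $\delta_k=t_k+y_k+z_{k-1}-z_k$ for $k\geq4$, we obtain
\begin{equation}\label{eq:total}
n-3d\geq(t_3-z_3)+\sum_{k\geq4}\delta_k .
\end{equation}
By \eqref{eq:t}, $t_3-z_3\geq-1$. Moreover $\delta_k\geq0$, as we see in three cases.
\begin{itemize}
\item If $\alpha^k=\emptyset$, then $\delta_k=y_k+z_{k-1}$.
\item If $\alpha^k\neq\emptyset$ and $r_k=0$, then $t_k=|\alpha^k|>z_k$, so $\delta_k>0$.
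\item If $\alpha^k\neq\emptyset$ and $r_k\geq1$, then $\beta_1^k=\alpha_1^k+1$. By \eqref{eq:row} and \eqref{eq:t}, $\delta_k\geq t_k+1\geq0$. The equality $\delta_k=0$ forces $\alpha^k=(1,1)$, $r_k=1$ and $y_k\leq1$.
\end{itemize}
Thus $n\geq3d-1$.

Suppose that $n=3d-1$. By \eqref{eq:total}, all the $\delta_k$ vanish and $t_3=z_3-1$. The latter forces $s_3\geq1$, so $\alpha^3$ has at least two rows. Consequently no $\alpha^k$ with $k\geq3$ has exactly one row.

Let $q$ be maximal with $T_q\neq\emptyset$. Then $q\geq4$ and $\alpha^q=\emptyset$, so $y_q=0$. All the members of $T_q$ are standard, and $\alpha^{q-1}=\beta^q=(1^{r_q})$.

If $q\geq5$, then $\delta_{q-1}=0$ gives $\beta^{q-1}=(2)$ and $y_{q-1}\leq1$. The parts equal to $q-2$ come only from the standard members of $T_{q-1}$. Hence $\alpha^{q-2}=\kappa^{q-1}$ is $(1)$ or $(2)$, a contradiction.

So $q=4$ and $\alpha^3=(1^{r_4})$. Now $t_3=-1$ gives $r_4=2$ and $r_3=1$, that is, $(n,d)=(8,3)$.
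\end{proof}

\begin{remark}
The Lie operad is not free, so Theorem~\ref{thm:Ext} does not apply to the classical descent algebra. Theorem~\ref{thm:main} reduces its higher extension groups to $H_d(\fn)$, which we have not computed for $d\geq3$.
\end{remark}

\section{Appendix: examples in low degree}

We keep $\cP=\Mag$. An arrow of the quiver of $A(n)$ replaces one part $k$ by a partition $\tau\vdash k$ with at least two parts. In Theorem~\ref{thm:Ext}, the term in which every $\alpha^j$ has at most one row contributes $\prod_i(m_i(\tau)+1)-3$ such arrows. For $k\leq6$, the only further contribution comes from $\Lambda^2V_3\subseteq G_6$. It adds one arrow for each of $\tau=321$ and $\tau=31^3$. The following table lists the $\tau$ with their multiplicities.
\[
\begin{array}{c|l}
k&\text{arrows}\\\hline
3&(21)+(1^3)\\
4&(31)+3(21^2)+2(1^4)\\
5&(41)+(32)+3(31^2)+3(2^21)+5(21^3)+3(1^5)\\
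6&(51)+(42)+3(41^2)+6(321)+(2^3)\\
 &\quad{}+6(31^3)+6(2^21^2)+7(21^4)+4(1^6)
\end{array}
\]
For $n=3,4,5,6$, these quivers have $5$, $15$, $51$ and $192$ paths. On the other hand, counting non-associative monomials gives $\dim A(n)=5$, $15$, $51$ and $188$.

This agrees with Theorem~\ref{thm:gldim}, by which $A(n)$ is hereditary exactly when $n\leq5$. For $n=6$, Theorem~\ref{thm:Ext} gives four relations, all ending at sinks of the quiver. Three of them come from $S^2G_3$, and go from $(6)$ to $(2^21^2)$, $(21^4)$ and $(1^6)$. The fourth comes from $\Lambda^2G_3$, and goes from $(3^2)$ to $(21^4)$.

\end{document}
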